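\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,hyperref}
\def\cA{{\cal A}}
\def\cM{{\cal M}}
\def\cC{{\cal C}}
\def\cH{{\cal H}}
\def\cQ{{\cal Q}}
\def\cF{{\cal F}}
\def\oH{{}^\circ{\cal H}}
\def\oC{{}^\circ{\cal C}}
\def\tm{\tilde\mu}
\def\Ind{\mathrm{Ind}}
\def\ip#1{\langle #1\rangle}

\begin{document}

\title{Field operators and the induction functor for tensor $C^*$--categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinzari and Roberts showed that a tensor $C^*$--category generated by the image
of a quasitensor functor from the representation category of a compact quantum
group embeds, as a full tensor subcategory, into the Hilbert bimodule
representations of that quantum group over an ergodic $C^*$--algebra. We give a
short proof that also constructs the algebra.

We first define the induced Hilbert spaces by Frobenius reciprocity. The
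structure maps of the functor then become coisometries between these spaces, and
their components span the algebra and all the bimodules. Multiplication is
composition of operators, the involution is the Hilbert space adjoint, and the
quantum group acts by unitary conjugation. No reconstruction theorem for actions
or for module categories is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Woronowicz duality \cite{W1} turns a tensor $C^*$--category $\cA$ with conjugates,
together with an embedding $\tau$ into the Hilbert spaces, into a compact quantum
group $G$. Many tensor $C^*$--categories have no such embedding. A category $\cM$
of this kind may nevertheless receive a functor $\mu$ from an embedded category
$\cA$, for instance from a Temperley--Lieb category. One then thinks of $\mu$ as
restriction to a virtual subgroup of $G$.

Pinzari and Roberts \cite{PR2} developed Mackey induction for such virtual
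subgroups. Their main theorem attaches to $(\tau,\mu)$ a full and faithful tensor
functor into the Hilbert bimodule representations of $G$ over an ergodic
$C^*$--algebra $\cC$. It requires only that $\mu$ be quasitensor, so the maps
$\mu_u\otimes\mu_v\to\mu_{u\otimes v}$ are isometries and may fail to be unitary.

Their proof takes $\cC$ from the duality theorem of \cite{PR1}. It defines a
product, an involution and an inner product on the bimodules by formulas, and
checks their compatibility through a calculus of conjugate arrows. The
construction is then repeated for tensor products of objects $\mu_u$. A second
route is now available when the isometries are unitary and $G$ is reduced. De
Commer and Yamashita \cite{DCY} and Neshveyev \cite{N} reconstruct an action from
a module category, and Neshveyev and Yamashita \cite{NY} obtain the left module
structures and the tensor product from a Yetter--Drinfeld structure on the
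algebra; see \cite{FTW,HY} for further developments. On this route too the
algebra is first defined by formulas, and one has to prove that the proposed
involution is involutive, antimultiplicative, equivariant and positive.

Here we reverse the order of construction. For each object $y$ of $\cM$, Frobenius
reciprocity dictates a unitary representation $K_y$ of $G$. The quasitensor
structure gives coisometric intertwiners
$$\tau_u\otimes K_y\to K_{\mu_u\otimes y},$$
so each vector of $\tau_u$ acts as a bounded operator from $K_y$ to
$K_{\mu_u\otimes y}$. These field operators span the algebra and the bimodules.
The identities that had to be checked before are now general properties of
operators on Hilbert spaces. What remains is to see that the adjoint of a field
operator can be expressed through field operators, and this is the defining axiom
of a quasitensor functor. The operators also satisfy a completeness relation
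$\sum_ie_ie_i^*=1$, from which projectivity, tensoriality and fullness follow in a
few lines each.

Several ingredients come from earlier work. Multiplets with $\sum_ie_ie_i^*=1$,
whose adjoints are given by the conjugate multiplet, are the basic device of the
Doplicher--Roberts cross product \cite{DR}. Our operators are variants of the left
multiplications in \cite[Sect.\ 8.1]{PR2}. There they are introduced after the
involution and the inner product, and their completeness relation is used, as it
is here, to prove projectivity. Related relations present the ergodic algebra in
\cite{FTW}. Coisometries describe free actions and their covariant representations
in \cite{SW1,SW2}. The description of Hilbert space representations by
$^*$--functors is standard, cf.\ \cite{JP}. Our contribution is to obtain the
operators directly from $\mu$, before any algebra has been defined, and to derive
the whole theorem from them.

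Sect.\ 2 lists the standard facts we use and Sect.\ 3 states the results. We
construct the Hilbert spaces in Sect.\ 4 and the field operators in Sect.\ 5, and
finish the proof in Sections 6 and 7. Two clauses of the original statement, on
uniqueness and on adjointness, are false if read too literally. We prove them in a
precise form, and the examples at the end of Sect.\ 7 show why that form is needed.

\section{Notation and Preliminaries}

\noindent{\it 2.1. Tensor $C^*$--categories.}
Our tensor $C^*$--categories are small and strict, and the tensor unit $\iota$
satisfies $(\iota,\iota)={\mathbb C}$. Here $(x,y)$ is the space of arrows from
$x$ to $y$. In particular $(\iota,y)$ is a Hilbert space with inner product
$S^*\circ T$. Inner products are linear on the right.

A conjugate of $u$ is an object $\overline u$ with arrows
$R_u\in(\iota,\overline u\otimes u)$ and $\overline R_u\in(\iota,u\otimes\overline u)$
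such that
$$(\overline R_u^*\otimes1_u)\circ(1_u\otimes R_u)=1_u,\qquad
(R_u^*\otimes1_{\overline u})\circ(1_{\overline u}\otimes\overline R_u)=1_{\overline u}.$$
Any solution of these equations will do. For every object $y$ they make
$$T\in(u,y)\mapsto(1_{\overline u}\otimes T)\circ R_u\in(\iota,\overline u\otimes y)$$
a linear bijection, the {\it Frobenius isomorphism}. If $x$ and $y$ have
conjugates, then $\overline y\otimes\overline x$ is a conjugate of $x\otimes y$ and
$(x,y)$ is finite dimensional \cite{LR}.
\medskip

\noindent{\it 2.2. Quasitensor functors.}
A $^*$--functor $\mu:\cA\to\cM$ with isometries
$\tm_{u,v}\in(\mu_u\otimes\mu_v,\mu_{u\otimes v})$ is {\it quasitensor}
\cite{PR1,PR2} if
$$\mu_\iota=\iota,\qquad\tm_{u,\iota}=\tm_{\iota,u}=1_{\mu_u},\eqno(2.1)$$
$$\mu(A\otimes B)\circ\tm_{u,v}=\tm_{u',v'}\circ(\mu(A)\otimes\mu(B)),
\qquad A\in(u,u'),\ B\in(v,v'),\eqno(2.2)$$
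$$\tm_{w,u\otimes v}^*\circ\tm_{w\otimes u,v}
=(1_{\mu_w}\otimes\tm_{u,v})\circ(\tm_{w,u}^*\otimes1_{\mu_v}).\eqno(2.3)$$
It is {\it relaxed tensor} if all the $\tm_{u,v}$ are unitary.

We need two known consequences. The first is associativity,
$$\tm_{w\otimes u,v}\circ(\tm_{w,u}\otimes1_{\mu_v})
=\tm_{w,u\otimes v}\circ(1_{\mu_w}\otimes\tm_{u,v}).\eqno(2.4)$$
Indeed the two sides are isometries $a$ and $b$ with $b^*\circ a=1$ by (2.3), so
$(a-b)^*\circ(a-b)=0$. The second is that
$$\hat R_u:=\tm_{\overline u,u}^*\circ\mu(R_u),\qquad
\hat{\overline R}_u:=\tm_{u,\overline u}^*\circ\mu(\overline R_u)$$
make $\mu_{\overline u}$ a conjugate of $\mu_u$. By the adjoint of (2.3), and then
by (2.1) and (2.2),
\begin{align*}
(\hat{\overline R}{}_u^*\otimes1)\circ(1\otimes\hat R_u)
&=(\mu(\overline R_u^*)\otimes1)\circ\tm_{u\otimes\overline u,u}^*\circ
\tm_{u,\overline u\otimes u}\circ(1\otimes\mu(R_u))\\
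&=\mu(\overline R_u^*\otimes1_u)\circ\mu(1_u\otimes R_u)=1_{\mu_u}.
\end{align*}
Exchanging $u$ and $\overline u$ gives the other equation.
\medskip

\noindent{\it 2.3. Compact quantum groups.}
Let $G=(\cQ,\Delta)$ be a compact quantum group with Haar state $h$. Every unitary
representation of $G$ is a direct sum of finite dimensional irreducible ones. The
form $h(ab^*)$ is positive definite on the span of the coefficients of an
irreducible representation, and the spans belonging to inequivalent irreducibles
are orthogonal \cite{W2,NT}. The tensor product of representations $u$ and $v$ is
$u_{13}v_{23}$.

We use Woronowicz duality \cite{W1,NT} in the following form. Let $\cA$ have
conjugates and let $\tau$ be a tensor $^*$--functor from $\cA$ to the finite
dimensional Hilbert spaces. Then there are a compact quantum group $G$ and unitary
representations $\hat u$ of $G$ on the spaces $\tau_u$ such that
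$\widehat{u\otimes v}=\hat u\otimes\hat v$, $\tau$ maps $(u,v)$ bijectively onto
$(\hat u,\hat v)$, and every irreducible representation of $G$ occurs in some
$\hat u$.

We write $u$ for $\hat u$, and $u_{ik}$ for its coefficients in an orthonormal
basis $(\psi_i)$ of $\tau_u$. The antilinear map $j_u:\tau_u\to\tau_{\overline u}$
is defined by
$$\tau(R_u)^*(j_u\psi\otimes\phi)=\ip{\psi,\phi}.\eqno(2.5)$$

\noindent{\it 2.4. Bimodule representations.}
An action of $G$ on a unital $C^*$--algebra $\cC$ is a coassociative unital
$^*$--homomorphism $\alpha:\cC\to\cC\otimes\cQ$ such that $\alpha(\cC)(1\otimes\cQ)$
spans a dense subspace. It is ergodic if only the scalars are fixed. A Hilbert
$\cC$--bimodule $X$ is a right Hilbert module with a unital left action of $\cC$ by
adjointable operators; see \cite{Lance} for Hilbert modules and their tensor
products.

A {\it bimodule representation} on $X$ is a coassociative linear map
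$\delta:X\to X\otimes\cQ$ such that $\delta(X)(1\otimes\cQ)$ spans a dense subspace
and
$$\ip{\delta\xi,\delta\eta}=\alpha(\ip{\xi,\eta}),\qquad
\delta(c\xi c')=\alpha(c)\delta(\xi)\alpha(c').$$
It is {\it full} if every fixed vector commutes with $\cC$. The bimodule
representations and their adjointable equivariant bimodule maps form a tensor
$C^*$--category $\mathrm{Bimod}_\alpha(G)$, where $G$ acts on $X\otimes_\cC Y$ by
$\xi\otimes\eta\mapsto\delta(\xi)_{13}\delta(\eta)_{23}$. The same rule defines a
representation $u\otimes\alpha$ on the right module $\tau_u\otimes\cC$.

\section{Main results}

From now on $\cA$ has conjugates, $\tau$ and $G$ are as in subsect.\ 2.3, and
$\mu:\cA\to\cM$ is quasitensor. Let $\cM_\mu$ be the full subcategory of $\cM$ with
objects $\mu_u$, and $\cM_\mu^\otimes$ the full subcategory whose objects are the
tensor products of these.

For an object $x$ of $\cM$, let $\oH_x$ be the quotient of
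$\bigoplus_v(\mu_v,x)\otimes\tau_v$ by the relations
$$[T\circ\mu(A),\psi]=[T,\tau(A)\psi],$$
where $v$ runs over the objects of $\cA$ and $[T,\psi]$ is the class of
$T\otimes\psi$. Put $\oC:=\oH_\iota$ and $1:=[1_\iota,1]$. The operations of
\cite{PR2} are a multiplication $\oH_x\times\oH_y\to\oH_{x\otimes y}$, a
$\oC$--valued form on $\oH_x$, and a coaction. For $\psi\in\tau_u$ and
$\phi\in\tau_v$ they read
$$[S,\psi][T,\phi]=[(S\otimes T)\circ\tm_{u,v}^*,\ \psi\otimes\phi],\eqno(3.1)$$
$$\ip{[S,\psi],[T,\phi]}
=[\hat R_u^*\circ(1_{\mu_{\overline u}}\otimes(S^*\circ T))\circ\tm_{\overline u,v}^*,
\ j_u\psi\otimes\phi],\eqno(3.2)$$
$$\delta[S,\psi_k]=\sum_i[S,\psi_i]\otimes u_{ik}.\eqno(3.3)$$
The involution of $\oC$ is $c^*=\ip{c,1}$. An arrow $Y\in(x,y)$ acts by
$\Ind(Y)[T,\psi]:=[Y\circ T,\psi]$.

The next three statements make up the induction theorem, Theorems 6.2--6.4 of
\cite{PR2}. They include the construction of $\cC$, which is quoted there from
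\cite{PR1}.
\medskip

\noindent{\bf 3.1. Theorem} {\sl
\begin{description}
\item{\rm a)} The operations above are well defined. $\oC$ is a unital
$^*$--algebra with a maximal $C^*$--norm, and $\delta$ extends to an ergodic action
$\alpha$ of $G$ on the completion $\cC$.
\item{\rm b)} For each object $x$ of $\cM_\mu^\otimes$, $\oH_x$ completes to a
Hilbert $\cC$--bimodule $\cH_x$, and $\delta$ extends uniquely to a full bimodule
representation $\Ind(x)$ on $\cH_x$.
\item{\rm c)} If $1_x\neq0$, the inner products of $\cH_x$ span $\cC$ and the left
action of $\cC$ is faithful.
\end{description}}

\noindent{\bf 3.2. Theorem} {\sl Each $\cH_x$ is finite projective as a right
module. There are isometric right module intertwiners $S_u$ from $\Ind(\mu_u)$ to
$u\otimes\alpha$ with
$$S_v\circ\Ind(\mu(A))=(\tau(A)\otimes1)\circ S_u,\qquad A\in(u,v).$$
If $\mu$ is relaxed tensor, they are unitary.}\medskip

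\noindent{\bf 3.3. Theorem} {\sl
\begin{description}
\item{\rm a)} Multiplication gives natural, associative and unital unitary
equivalences $\Ind(x)\otimes\Ind(y)\to\Ind(x\otimes y)$. Thus
$$\Ind:\cM_\mu^\otimes\to\mathrm{Bimod}_\alpha(G)$$
is a tensor $^*$--functor, and it is strict when $\cH_{x\otimes y}$ is taken as the
model of $\cH_x\otimes_\cC\cH_y$.
\item{\rm b)} $\Ind$ is full and faithful. In fact every bounded equivariant right
module map $\cH_x\to\cH_y$ is $\Ind(Y)$ for a unique $Y\in(x,y)$.
\item{\rm c)} $\Ind$ is the only strict tensor $^*$--functor extending its
restriction to $\cM_\mu$ and taking the given values $\Ind(\tm_{u,v})$.
\item{\rm d)} Let $\omega$ be the invariant state of $\cC$ and $K_x$ the Hilbert
space completion of $\oH_x$ for $\omega(\ip{\xi,\eta})$. Sending $T$ to the map
$\psi\mapsto[T,\psi]$ gives bijections
$$(\mu_v,x)\simeq(v,\cH_x)\simeq(v,K_x),$$
natural in $v\in\cA$ and $x\in\cM_\mu^\otimes$. The last two spaces consist of the
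equivariant linear maps on $\tau_v$.
\end{description}}

Part d) is the adjointness of restriction and induction. The applications to
$A_o(F)$ and $A_u(F)$ in \cite[Theorems 6.5, 6.6]{PR2} are the cases where $\cA$ is
a Temperley--Lieb category.

\section{The induced Hilbert spaces}

\noindent{\it 4.1. Direct sums and subobjects.}
We may assume that $\cA$ and $\cM$ have finite direct sums and subobjects. To
arrange this, adjoin projection matrices of arrows as new objects and extend $\tau$
and $\mu$ entrywise. For projections $p$ and $q$, let $\tm_{p,q}$ be the diagonal
matrix of the old isometries, cut down by $\mu(p\otimes q)$. The axioms persist by
(2.2).

The spaces $\oH_x$ do not change. Indeed, a new object $v$ admits arrows $B_k$ from
old objects with $\sum_kB_k\circ B_k^*=1_v$, and the map
$$[T,\psi]\mapsto\sum_k[T\circ\mu(B_k),\tau(B_k^*)\psi]\eqno(4.1)$$
is independent of their choice and inverts the obvious one.

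Now $\tau$ is an equivalence of $\cA$ with the category of finite dimensional
unitary representations of $G$, and we omit it on arrows. Let $I$ be a complete set
of inequivalent irreducible objects, containing $\iota$.
\medskip

\noindent{\it 4.2. Representations as functors.}
A unitary representation of $G$ on a Hilbert space $K$ of any dimension defines a
$^*$--functor on $\cA$, which takes $w$ to the space $(\iota,w\otimes K)$ of fixed
vectors in $\tau_w\otimes K$. The {\it $w$--component} of an intertwiner
$X\in(K,K')$ is the restriction of $1_w\otimes X$ to this space.
\medskip

\noindent{\bf 4.1. Lemma} {\sl Every $^*$--functor $F$ from $\cA$ to the Hilbert
spaces is unitarily equivalent to one of this form. Taking components is a
bijection from $(K,K')$ to the uniformly bounded natural transformations between
the associated functors. It preserves composition and adjoints.}\medskip

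\noindent{\it Proof} Any $K$ has the form
$\bigoplus_{v\in I}\tau_{\overline v}\otimes L_v$ with $G$ acting trivially on the
$L_v$, and an intertwiner is a bounded family of operators $L_v\to L'_v$. For
$w,v\in I$ the space $(\iota,w\otimes\overline v)$ has dimension one if $w=v$ and
zero otherwise. Hence $(\iota,w\otimes K)\simeq L_w$. Every object of $\cA$ is an
orthogonal sum of elements of $I$. So a $^*$--functor is determined up to unitary
equivalence by its values on $I$, and a natural transformation amounts to an
arbitrary family of components indexed by $I$. This proves the statement on
intertwiners, and for the first statement we take $L_v=F(v)$.
\medskip

\noindent{\it 4.3. The coisometries.}
For each object $y$ of $\cM$, apply the lemma to $w\mapsto(\iota,\mu_w\otimes y)$.
We get a unitary representation $K_y$ and a natural unitary identification
$$(\iota,w\otimes K_y)=(\iota,\mu_w\otimes y).\eqno(4.2)$$
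We shall see in subsect.\ 7.3 that this is the $K_y$ of Theorem 3.3. By (4.2), the
functor associated with $u\otimes K_y$ is
$w\mapsto(\iota,\mu_{w\otimes u}\otimes y)$. We can therefore define intertwiners
by saying that their $w$--components are composition with the following arrows of
$\cM$:
$$\begin{array}{lll}
K(T)\in(K_y,K_{y'}),\quad T\in(y,y'),&\text{has components}&1_{\mu_w}\otimes T,\\[4pt]
W_{u,y}\in(u\otimes K_y,K_{\mu_u\otimes y})&\text{has components}&\tm_{w,u}^*\otimes1_y.
\end{array}$$
Both families are bounded and natural in $w$, the second by (2.2). Clearly $K$ is a
$^*$--functor.
\medskip

\noindent{\bf 4.2. Lemma} {\sl $W_{u,y}$ is a coisometry, unitary if $\mu$ is
relaxed tensor, and $W_{\iota,y}=1$. For $T\in(y,y')$ and $A\in(u,v)$,
\begin{align}
W_{u,y'}(1_u\otimes K(T))&=K(1_{\mu_u}\otimes T)W_{u,y},\tag{4.3}\\
W_{v,y}(A\otimes1)&=K(\mu(A)\otimes1_y)W_{u,y},\tag{4.4}\\
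W_{u,\mu_v\otimes y}(1_u\otimes W_{v,y})&=K(\tm_{u,v}^*\otimes1_y)W_{u\otimes v,y},\tag{4.5}\\
W_{u\otimes v,y}(1_u\otimes W_{v,y}^*)&=K(\tm_{u,v}\otimes1_y)W_{u,\mu_v\otimes y}.\tag{4.6}
\end{align}}

\noindent{\it Proof} We compare $w$--components. The first sentence restates the
corresponding properties of $\tm_{w,u}^*$. The $w$--component of $1_u\otimes X$ is
the $(w\otimes u)$--component of $X$, and that of $A\otimes1$ is
$\mu(1_w\otimes A)\otimes1_y$. So (4.3) says that $\tm_{w,u}^*$ and $T$ act on
different tensor factors. After tensoring with $1_y$, the adjoint of (2.2) gives
(4.4), the adjoint of (2.4) gives (4.5), and (2.3) gives (4.6).
\medskip

\noindent{\it Example} If $\mu$ is restriction from a compact group to a closed
subgroup, $K_y$ is Mackey's induced representation, and $W_{u,y}$ takes
$\psi\otimes\zeta$ to the function $g\mapsto u(g)\psi\otimes\zeta(g)$.

\section{Field operators and the algebraic bimodules}

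\noindent{\it 5.1. Fields.}
A {\it field} from $x$ to $x'$ is a uniformly bounded family of operators
$a_y:K_{x\otimes y}\to K_{x'\otimes y}$, indexed by the objects of $\cM$, such that
$$a_{y'}K(1_x\otimes T)=K(1_{x'}\otimes T)a_y,\qquad T\in(y,y').$$
The $a_y$ are not required to be equivariant. With composition and adjoints taken
for each $y$, fields are the arrows of a $C^*$--category $\cF$. An arrow $T$ of
$\cM$ gives the field $(K(T\otimes1_y))_y$, which we again call $T$. Tensoring on
the right by an object $z$ extends to a $^*$--functor on $\cF$ by
$(a\otimes1_z)_y:=a_{z\otimes y}$. The definition of a field gives
$$(a\otimes1_{z'})\circ(1_x\otimes T)=(1_{x'}\otimes T)\circ(a\otimes1_z),
\qquad T\in(z,z').\eqno(5.1)$$
For $\xi,\xi'\in\cF(\iota,x)$ and $\eta\in\cF(\iota,y)$ put
$$\xi\eta:=(\xi\otimes1_y)\circ\eta\in\cF(\iota,x\otimes y),\qquad
\ip{\xi,\xi'}:=\xi^*\circ\xi'\in\cF(\iota,\iota).$$
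This product is associative, and on $\cF(\iota,\iota)$ it is composition. Moreover
$$(S\circ\xi)(T\circ\eta)=(S\otimes T)\circ(\xi\eta),\qquad
\ip{\xi\eta,\xi'\eta'}=\ip{\eta,\ip{\xi,\xi'}\eta'}\eqno(5.2)$$
for arrows $S$, $T$ of $\cM$. The first identity is (5.1), and the second is
immediate from the definitions.

For $\psi\in\tau_u$ define the {\it field operator} $e_u(\psi)\in\cF(\iota,\mu_u)$ by
$$e_u(\psi)_y\,\zeta:=W_{u,y}(\psi\otimes\zeta),\qquad\zeta\in K_y.$$
It is a field by (4.3), and $e_\iota(1)=1$.
\medskip

\noindent{\bf 5.1. Proposition} {\sl
\begin{description}
\item{\rm a)} $\sum_ie_u(\psi_i)\circ e_u(\psi_i)^*=1_{\mu_u}$ for any orthonormal
basis $(\psi_i)$ of $\tau_u$.
\item{\rm b)} $\mu(A)\circ e_u(\psi)=e_v(A\psi)$ for $A\in(u,v)$.
\item{\rm c)} $e_u(\psi)e_v(\phi)=\tm_{u,v}^*\circ e_{u\otimes v}(\psi\otimes\phi)$.
\item{\rm d)} $e_u(\psi)^*=\hat R_u^*\circ(e_{\overline u}(j_u\psi)\otimes1_{\mu_u})$.
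\end{description}}

\noindent{\it Proof} Since
$W_{u,y}^*\zeta=\sum_i\psi_i\otimes e_u(\psi_i)_y^*\zeta$, a) says that $W_{u,y}$
is a coisometry. Parts b) and c) are (4.4) and (4.5). For d), write (4.6) for the
pair $\overline u,u$ and multiply on the left by $K(\mu(R_u^*)\otimes1_y)$. By (4.4)
the result is
$$(R_u^*\otimes1)(1_{\overline u}\otimes W_{u,y}^*)
=K(\hat R_u^*\otimes1_y)W_{\overline u,\mu_u\otimes y}.$$
Evaluate this on $j_u\psi\otimes\zeta$. By (2.5) the left side gives
$\sum_i\ip{\psi,\psi_i}e_u(\psi_i)_y^*\zeta=e_u(\psi)_y^*\zeta$, and the right side
gives the other member of d).
\medskip

\noindent{\it 5.2. The spaces $\oH_x$ consist of fields.}
By b), $[T,\psi]\mapsto T\circ e_v(\psi)$ is a well defined linear map
$\oH_x\to\cF(\iota,x)$. To see that it is injective we apply the fields to the fixed
unit vector $\Omega\in K_\iota$ which corresponds to $1_\iota$ under (4.2). We write
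$\xi\Omega$ for $\xi_\iota\Omega\in K_x$.
\medskip

\noindent{\bf 5.2. Proposition} {\sl Let $x$ be any object of $\cM$. For
$T\in(\mu_v,x)$ put $T^\flat\psi:=(T\circ e_v(\psi))\Omega$. Then
$T\mapsto T^\flat$ is a bijection from $(\mu_v,x)$ to $(v,K_x)$. Consequently
$$\oH_x=\bigoplus_{v\in I}(\mu_v,x)\otimes\tau_v,\eqno(5.3)$$
the map $\oH_x\to\cF(\iota,x)$ is injective, and $\xi\mapsto\xi\Omega$ embeds
$\oH_x$ equivariantly as a dense subspace of $K_x$.}\medskip

\noindent{\it Proof} The map $T^\flat\psi=K(T)W_{v,\iota}(\psi\otimes\Omega)$ is an
intertwiner. By naturality of (4.2), the fixed vector $R_v\otimes\Omega$
corresponds to $\mu(R_v)$. The $\overline v$--component of $K(T)W_{v,\iota}$ takes
it to $(1\otimes T)\circ\tm_{\overline v,v}^*\circ\mu(R_v)$. In other words,
$$(1_{\overline v}\otimes T^\flat)\circ R_v=(1_{\mu_{\overline v}}\otimes T)\circ\hat R_v$$
under (4.2). So $T\mapsto T^\flat$ is one Frobenius isomorphism followed by the
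inverse of another.

Now consider the maps
$$\bigoplus_{v\in I}(\mu_v,x)\otimes\tau_v\longrightarrow\oH_x
\longrightarrow\cF(\iota,x)\longrightarrow K_x.$$
The first is onto, by (4.1) for a decomposition into irreducibles. The composite is
$T\otimes\psi\mapsto T^\flat\psi$. By the first part this is the isotypic
decomposition of $K_x$, so it is injective and equivariant with dense range. The
remaining assertions follow.
\medskip

\noindent{\it 5.3. The operations.}
We identify $[T,\psi]$ with $T\circ e_v(\psi)$, so that $\Ind(Y)\xi=Y\circ\xi$. By
(5.2) and Prop.\ 5.1 c), the product of fields is given by (3.1). By Prop.\ 5.1 d),
$$\ip{[S,\psi],[T,\phi]}
=\hat R_u^*\circ\bigl([1_{\mu_{\overline u}},j_u\psi]\,[S^*\circ T,\phi]\bigr),$$
which is (3.2). Hence (3.1) and (3.2) are well defined, and $\oC$ is a unital
$^*$--subalgebra of the $C^*$--algebra $\cF(\iota,\iota)$.

Let $U_y$ be the unitary operator on the Hilbert $\cQ$--module $K_y\otimes\cQ$
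given by the representation $K_y$. Since $K(S\otimes1_y)W_{u,y}$ intertwines
$u_{13}(U_y)_{23}$ with $U_{x\otimes y}$ for $S\in(\mu_u,x)$, we have
$$U_{x\otimes y}\,([S,\psi_k]_y\otimes1)\,U_y^*=\sum_i[S,\psi_i]_y\otimes u_{ik}.$$
Thus the coaction (3.3) is conjugation by the unitaries $U_y$. Conjugation respects
composition and adjoints, so
$$\delta(\xi\eta)=\delta(\xi)\delta(\eta),\qquad
\ip{\delta\xi,\delta\eta}=\delta(\ip{\xi,\eta}).\eqno(5.4)$$
In particular $\delta$ is a unital $^*$--homomorphism on $\oC$. Finally, (3.3) is
coassociative, and unitarity of $u$ gives
$$\sum_k\delta[S,\psi_k]\,(1\otimes u_{ik}^*)=[S,\psi_i]\otimes1.\eqno(5.5)$$

\section{The induced Hilbert bimodule representations}

In this section we prove Theorems 3.1 and 3.2. From here on $x$ and $y$ are objects
of $\cM_\mu^\otimes$.
\medskip

\noindent{\it 6.1. Completions.}
For $T\in(\mu_v,\iota)$, Prop.\ 5.1 a) gives
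$$\sum_i[T,\psi_i][T,\psi_i]^*=T\circ T^*=\|T\|^2\,1.$$
So every $C^*$--seminorm on $\oC$ is at most $\|T\|$ on $[T,\psi_i]$, and the
supremum of all $C^*$--seminorms is finite. It is a norm because
$\oC\subset\cF(\iota,\iota)$. Let $\cC$ be the completion. By maximality, every
$^*$--homomorphism from $\oC$ to a $C^*$--algebra extends to $\cC$. In particular
$\delta$ extends to $\alpha:\cC\to\cC\otimes\cQ$, which is an action by (5.5).

Call a finite family $(f_i)$ in $\oH_x$ a {\it basis} if
$\sum_if_i\circ f_i^*=1_x$. Then
$$\xi=\sum_if_i\ip{f_i,\xi},\qquad
\ip{\xi,\eta}=\sum_i\ip{f_i,\xi}^*\ip{f_i,\eta},\qquad\xi,\eta\in\oH_x.\eqno(6.1)$$
Bases exist. If $x=\mu_{u_1}\otimes\dots\otimes\mu_{u_n}$, iterating $\tm$ gives an
isometry $s\in(x,\mu_u)$ with $u=u_1\otimes\dots\otimes u_n$, and by Prop.\ 5.1 a)
$$f_i:=s^*\circ e_u(\psi_i)\eqno(6.2)$$
is a basis.

By (6.1), the matrix $p=(\ip{f_i,f_k})$ is a projection in $M_d(\oC)$, where $d$ is
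the size of the basis, and $\xi\mapsto(\ip{f_i,\xi})_i$ is an isomorphism of right
modules from $\oH_x$ onto $p(\oC)^d$ preserving the forms. The form of $\oH_x$ is
therefore positive definite, and the completion is the finite projective Hilbert
module $\cH_x\simeq p\,\cC^d$. In these coordinates the left action is
$$c\mapsto\bigl(f_i^*\circ(c\otimes1_x)\circ f_k\bigr)_{ik}.$$
This is a unital $^*$--homomorphism from $\oC$ to $pM_d(\oC)p$, so it extends to
$\cC$.

By (5.4), $\delta$ is contractive on $\oH_x$. Its extension to $\cH_x$ is a bimodule
representation $\Ind(x)$, by (5.4) and (5.5).
\medskip

\noindent{\bf 6.1. Lemma} {\sl Every equivariant linear map $\Phi:\tau_v\to\cH_x$ is
$\psi\mapsto[T,\psi]$ for a unique $T\in(\mu_v,x)$.}\medskip

\noindent{\it Proof} By additivity we may assume $v\in I$. The orthogonality
relations give $q\in\cQ$ such that $(h(w_{ik}q))_{ik}$ is the identity matrix for
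$w=v$ and zero for every other $w\in I$. The bounded operator
$P=(\mathrm{id}\otimes h(\,\cdot\,q))\circ\delta$ on $\cH_x$ satisfies $P\Phi=\Phi$.
It maps the dense subspace $\oH_x$ into the summand $(\mu_v,x)\otimes\tau_v$ of
(5.3). That summand is finite dimensional, since $\mu_v$ and $x$ have conjugates,
so it contains the range of $P$ and hence that of $\Phi$. Schur's lemma completes
the proof.
\medskip

\noindent{\bf 6.2. Lemma} {\sl Multiplication extends to a unitary equivariant
bimodule map $\cH_x\otimes_\cC\cH_y\to\cH_{x\otimes y}$.}\medskip

\noindent{\it Proof} It preserves inner products by (5.2), is a bimodule map by
associativity, and is equivariant by (5.4). Let $(f_i)$ and $(g_k)$ be bases of
$\oH_x$ and $\oH_y$. Then
$$\sum_{i,k}(f_ig_k)\circ(f_ig_k)^*
=\sum_i(f_i\otimes1_y)\circ(f_i\otimes1_y)^*=1_{x\otimes y}.$$
So the products $f_ig_k$ form a basis, and the map is onto by (6.1).
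\medskip

\noindent{\it 6.2. Proof of Theorem 3.1.}
By Lemma 6.1 for $v=\iota$, the fixed vectors of $\cH_x$ are the arrows
$T\in(\iota,x)$. For $x=\iota$ this says that $\alpha$ is ergodic. By (5.1),
$(c\otimes1_x)\circ T=T\circ c$ for $c\in\oC$, that is, $cT=Tc$. So $\Ind(x)$ is
full, and a) and b) are proved.

For c), $x$ has a conjugate $\overline x$ in $\cM_\mu^\otimes$. As $1_x\neq0$, we can
normalize a solution of the conjugate equations to get isometries
$r\in(\iota,\overline x\otimes x)$ and $\overline r\in(\iota,x\otimes\overline x)$.
By the proof of Lemma 6.2, $r$ is a finite sum $\sum_k\xi_k\eta_k$ with
$\eta_k\in\oH_x$. Hence
$$1=\ip{r,r}=\sum_{k,l}\ip{\eta_k,\ip{\xi_k,\xi_l}\eta_l}$$
lies in the ideal spanned by the inner products of $\cH_x$. If $c\in\cC$ annihilates
$\cH_x$ from the left, it annihilates $\cH_{x\otimes\overline x}$ by Lemma 6.2. Then
$c=\ip{\overline r,\overline rc}=\ip{\overline r,c\overline r}=0$.
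\medskip

\noindent{\it 6.3. Proof of Theorem 3.2.}
Projectivity was shown in subsect.\ 6.1. For $x=\mu_u$ take the basis
$f_i=e_u(\psi_i)$ and put $S_u\xi:=\sum_i\psi_i\otimes\ip{f_i,\xi}$. This is an
isometry by (6.1). By (5.4) and (5.5),
$$(u\otimes\alpha)(S_u\xi)
=\sum_{i,k}\psi_i\otimes(1\otimes u_{ik})\ip{\delta f_k,\delta\xi}
=\sum_i\psi_i\otimes\ip{f_i\otimes1,\delta\xi}=(S_u\otimes1)\delta\xi.$$
Its adjoint is $\psi\otimes c\mapsto e_u(\psi)c$. Prop.\ 5.1 b) for $A^*$ gives
$\Ind(\mu(A^*))S_v^*=S_u^*(A^*\otimes1)$, and naturality follows on taking
adjoints. If $\mu$ is relaxed tensor, the $W_{u,y}$ are unitary. Then $p=1$ and
$S_u$ is unitary.

\section{$\Ind$ is a full tensor functor}

It remains to prove Theorem 3.3.
\medskip

\noindent{\it 7.1. Tensoriality and uniqueness.}
For $Y\in(x,y)$, (6.1) gives $\Ind(Y)\xi=\sum_i(Y\circ f_i)\ip{f_i,\xi}$. So
$\Ind(Y)$ extends to a bounded right module map, with adjoint $\Ind(Y^*)$. It is
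equivariant by (3.3) and commutes with the left action by (5.1). Thus $\Ind$ is a
$^*$--functor into $\mathrm{Bimod}_\alpha(G)$. The unitaries of Lemma 6.2 are natural
by (5.2), and they are associative and unital because the product of fields is. This
proves a).

For c), let $s\in(x,\mu_u)$ and $t\in(y,\mu_v)$ be the isometries obtained by
iterating $\tm$. Any $Y\in(x,y)$ equals $t^*\circ(t\circ Y\circ s^*)\circ s$, and the
middle factor lies in $\cM_\mu$. So $\cM_\mu$ and the $\tm_{u,v}$ generate
$\cM_\mu^\otimes$ as a tensor $^*$--category. This holds with or without the
enlargement of subsect.\ 4.1.
\medskip

\noindent{\it 7.2. Fullness and faithfulness.}
Let $\Phi:\cH_x\to\cH_y$ be a bounded equivariant right module map, and use the
basis (6.2). The map $\psi\mapsto\Phi(s^*\circ e_u(\psi))$ is equivariant. By Lemma
6.1 it equals $\psi\mapsto T\circ e_u(\psi)$ for some $T\in(\mu_u,y)$. For
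$\xi\in\oH_x$ we get
$$\Phi\xi=\sum_i\Phi(f_i)\ip{f_i,\xi}
=\sum_iT\circ e_u(\psi_i)\circ e_u(\psi_i)^*\circ s\circ\xi=T\circ s\circ\xi.$$
Hence $\Phi=\Ind(T\circ s)$. If $\Ind(Y)=0$, then $[Y\circ s^*,\psi]=0$ for all
$\psi$. Lemma 6.1 gives $Y\circ s^*=0$, so $Y=0$. This proves b).
\medskip

\noindent{\it 7.3. Adjointness.}
The state $c\mapsto\ip{\Omega,c\Omega}$ vanishes on the summands of $\oC$ with
$v\neq\iota$, because $\Omega$ is fixed. It is therefore the invariant state
$\omega$, and $\ip{\xi\Omega,\eta\Omega}=\omega(\ip{\xi,\eta})$. By Prop.\ 5.2, the
space $K_x$ of Sect.\ 4 is then the completion described in d). The two bijections
are Lemma 6.1 and Prop.\ 5.2. They are natural in $x$ by the definition of $\Ind$
and in $v$ by Prop.\ 5.1 b). The proof of Theorem 3.3 is complete.
\medskip

We end with the two clauses of \cite{PR2} mentioned in the introduction.
\medskip

\noindent{\it Remark} Theorem 6.4 of \cite{PR2} calls the tensor extension from
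$\cM_\mu$ unique. This has to include the condition on $\tm_{u,v}$ in c), which is
the formula of Theorem 9.7 there. To see this, let $\cA$ have two inequivalent
irreducible objects $\iota$ and $g$, with $g\otimes g=\iota$. Let $\cM$ have objects
$x^n$, $n\geq0$, with $(x^m,x^n)={\mathbb C}$ for $m-n$ even and zero otherwise, both
products of arrows being multiplication. Put $\tau_g={\mathbb C}$, $\mu_g=x$ and
$\tm_{g,g}=1\in(x^2,\iota)$. Multiplying $(x^m,x^n)$ by $(-1)^{(m-n)/2}$ is a
nontrivial strict tensor automorphism of $\cM$ which is the identity on $\cM_\mu$.
Its composition with $\Ind$ is a second extension.
\medskip

\noindent{\it Remark} Prop.\ 5.2 holds for every object $x$ of $\cM$, so $x$ may be an
infinite direct sum. Part d) also extends to an adjoint pair between the completions
of the two categories under algebraic direct sums: for $\bigoplus_av_a$ and
$\bigoplus_bx_b$ both arrow spaces are $\prod_a\bigoplus_b(\mu_{v_a},x_b)$.

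It does not extend to infinite Hilbert sums in $v$ with bounded intertwiners, as the
wording of \cite[Theorem 10.1]{PR2} suggests. Take $G={\mathbb T}$, $\mu=\tau$,
$x=\iota$, and let $v$ be the regular representation. Then
$(\mu_v,x)=\ell^2({\mathbb Z})$ and $(v,K_x)=\ell^\infty({\mathbb Z})$. A bijection
natural in $v$ would have the form $(t_n)\mapsto(\lambda_nt_n)$. Surjectivity forces
$(1/\lambda_n)\in\ell^2$. But then $(\lambda_n)$ is unbounded, and the map does not
take $\ell^2$ into $\ell^\infty$.

\end{document}
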